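\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\tor{\mathrm{Tor}}
\def\ch{\mathrm{ch}}
\def\rank{\mathop{\mathrm{rank}}}
\def\Gdot{G_{\bullet}}

\begin{document}

\title{A module of length fourteen and multiplicities over Gorenstein rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a module of finite length and finite projective dimension over a
local ring $R$ of dimension $d$ and characteristic $p$. C.~Miller and A.~Singh
showed that $\lim_{n\to\infty}\ell(F^n_R(M))/p^{nd}$ can differ from $\ell(M)$
when $R$ is a Gorenstein normal domain of dimension five. We give an elementary
proof in which every computation is done by hand. It uses a module of length
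$14$ over a quadric hypersurface, and the Gorenstein ring is a Veronese subring
of the same hypersurface. The statement about the Todd class $\tau_3(R)$ follows
as before, and a variant of the ring works in every positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Consider a Cohen-Macaulay local ring $R$ of dimension $d$ and characteristic
$p>0$, and write $F^n_R(-)$ for base change along the $n$th power of the
Frobenius map. Suppose that the $R$-module $M$ has finite length and finite
projective dimension. A conjecture of L.~Szpiro \cite{Szpiro}, suggested by the
graded case treated in \cite{PS2}, predicted that
$$
\ell(F^n_R(M))=p^{nd}\ell(M).
$$
S.~Dutta proved this for complete intersections in \cite{Dutta}. P.~Roberts
\cite{RobMSRI} disproved it in general, starting from the module of Dutta,
Hochster and McLaughlin \cite{DHM}. The main theorem of Miller and Singh
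\cite{MS} is that it fails over Gorenstein rings too, even asymptotically: in
characteristic $2$ there is a five-dimensional Gorenstein normal domain $R$ with
a module $M$ as above for which
$$
\lim_{n\to\infty}\frac{\ell(F^n_R(M))}{2^{5n}}\neq\ell(M).
$$

We know of two approaches to this theorem. The one in \cite{MS} needs a module
of length $55$ over a quadric, the ranks of two $220\times220$ matrices, and a
ring obtained by adjoining five square roots and described by twenty relations.
The last stage of the rank computation is left to the reader there. The other
approach is due to Roberts and Srinivas \cite{RS} and was extended by K.~Kurano
\cite{Kurano2}; L.~Ma gives a streamlined account in \cite[Appendix A]{Ma}. It
is much more general. It applies in every positive characteristic to the cone
over $\mathbb P^2\times\mathbb P^2$, where $\tau_3\neq0$ by \cite{Kurano1}, but
it depends on the Thomason-Trobaugh localization sequence and on Riemann-Roch
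theory. Piepmeyer and Roberts \cite{PR} developed a constructive version of
\cite{RS}.

The proof given here needs no $K$-theory, and its linear algebra consists of one
$3\times3$ commutator and one triangular list of twelve short vectors. Throughout
the paper $K$ is a field and
$$
Q=K[[x_1,x_2,x_3,y_1,y_2,y_3]],\qquad f=x_1y_1+x_2y_2+x_3y_3,
$$
$$
A=Q/(f),\qquad P=(x_1,x_2,x_3)A.
$$
By attaching three generators and three socle elements to
$K[x_1,x_2,x_3]/(x_1^2,x_2^2,x_3^2)$, we obtain an $A$-module $N$ of length $14$
and finite projective dimension with $\chi(N,A/P)=-1$. In characteristic $2$ we
take for $R$ the subring of $A$ of even degree in the variables $x_i$. Squaring
the variables maps $A$ into $R$, and $M=N\otimes_AR$ turns out to satisfy
$$
\ell(F^n_R(M))=224\cdot2^{5n}-2^{3n}\quad\text{for all }n\ge0 .
$$
Thus $M$ has length $223$ while the limit is $224$. (For the example in
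\cite{MS} these numbers are $222$ and $220$.)

The plan of building a module over this quadric and extending scalars is that of
\cite{MS}, which follows \cite{RobMSRI}. The rank test for finite projective
dimension, and the device of letting half of the variables map into the socle,
go back to \cite{DHM}. What is new is the module $N$, the choice of $R$, and the
short verifications they permit. No result of \cite{DHM}, \cite{MS} or \cite{RS}
is assumed.

\section{Background}
\label{background}

Rings are Noetherian and modules are finitely generated. If a bounded complex
$\Gdot$ has homology of finite length, we put
$\chi(\Gdot)=\sum_i(-1)^i\ell(H_i(\Gdot))$. When $\Gdot$ consists of free
modules, $\chi(\Gdot\otimes-)$ is additive on exact sequences. When it is a free
resolution of $N$, the number $\chi(\Gdot\otimes X)$ is the intersection
multiplicity $\chi(N,X)$.

Besides textbook commutative algebra, the proof uses three classical results.

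\smallskip
\emph{Flatness of Frobenius} \cite{Kunz}. On a regular local ring of dimension
$d$ and characteristic $p$, the $n$th power of the Frobenius map is flat, with
closed fibre of length $p^{nd}$.

\smallskip
\emph{The Acyclicity Lemma} \cite[Lemma 1.8]{PS1}. Over a local ring of depth
$d$, a free complex $0\to G_d\to\dots\to G_0\to0$ with homology of finite length
has no homology in positive degrees.

\smallskip
\emph{Tate's resolution} \cite[Theorem 4]{Tate}, which we state for the
$A$-module $A/P$. Let $\Lambda=\Lambda^+\oplus\Lambda^-$ be the exterior algebra
over $K$ on $e_1,e_2,e_3$, split into its even and odd parts. Let $\iota_i$ be
the contraction dual to $e_i$. For an $A$-module $X$, define an operator on
$X\otimes_K\Lambda$ by
$$
\delta(u\otimes w)=\sum_{i=1}^3\bigl(x_iu\otimes\iota_i(w)+y_iu\otimes e_iw\bigr).
$$
It reverses parity, and $\delta^2=f=0$. Then $A/P$ has a free resolution
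\begin{equation}
\label{tate}
\cdots\xrightarrow{\ \delta\ }A\otimes\Lambda^+
\xrightarrow{\ \delta\ }A\otimes\Lambda^-
\xrightarrow{\ \delta\ }A\otimes\Lambda^+
\longrightarrow A^3\longrightarrow A\longrightarrow0 .
\end{equation}

The first formula of the next lemma is a case of Dutta's result on complete
intersections. We include its short proof.

\begin{lemma}
\label{frobenius}
Let $K$ have characteristic $p>0$, and let $\Gdot$ be a bounded free complex
over $A$ with homology of finite length. Then
$$
\chi(F^n_A(\Gdot))=p^{5n}\chi(\Gdot),\qquad
\chi(F^n_A(\Gdot)\otimes_AA/P)=p^{3n}\chi(\Gdot\otimes_AA/P).
$$
\end{lemma}

\begin{proof}
Put $q=p^n$. A flat local base change with Artinian closed fibre multiplies
lengths by the length of that fibre. The second formula follows, since $A/P$ is
regular of dimension three. For the first, the $q$th power map of $Q$ induces a
flat map $A\to Q/(f^q)$ whose closed fibre has length $q^6$. The powers of $f$
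filter $Q/(f^q)$ with $q$ factors, each a copy of $A$ on which $A$ acts through
$q$th powers. Hence $q^6\chi(\Gdot)=q\,\chi(F^n_A(\Gdot))$.
\end{proof}

\section{Outline of the proof}
\label{outline}

The following two propositions are proved in Sections~\ref{module} and
\ref{ring} respectively.

\begin{proposition}
\label{propN}
For every field $K$ there is an $A$-module $N$ of finite projective dimension
with $\ell(N)=14$ and $\chi(N,A/P)=-1$.
\end{proposition}

Grade $Q$ by the total degree in $x_1,x_2,x_3$, taken modulo $2$. As $f$ is
homogeneous of degree $1$, we get a decomposition $A=A_0\oplus A_1$. Set
$R=A_0$. In characteristic $2$, the $K$-linear substitution $x_i\mapsto x_i^2$,
$y_i\mapsto y_i^2$ takes $f$ to $f^2$, and so defines a homomorphism
$\varphi:A\to R$. We always regard $R$ as an $A$-algebra through $\varphi$.

\begin{proposition}
\label{propR}
Let $K$ have characteristic $2$. Then $R$ is a complete local Gorenstein normal
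domain of dimension five, finite over $A$, with residue field $K$. Every bounded
free complex $\Gdot$ over $A$ with homology of finite length satisfies
$$
\chi(\Gdot\otimes_AR)=16\,\chi(\Gdot)+\chi(\Gdot\otimes_AA/P).
$$
\end{proposition}

Together they give the main result.

\begin{theorem}
\label{main}
Let $K$ be any field of characteristic $2$. Over the five-dimensional Gorenstein
normal domain $R$, the module $M=N\otimes_AR$ has finite length and finite
projective dimension, and $\ell(F^n_R(M))=224\cdot2^{5n}-2^{3n}$ for all
$n\ge0$. In particular,
$$
\lim_{n\to\infty}\frac{\ell(F^n_R(M))}{2^{5n}}=224\neq223=\ell(M).
$$
\end{theorem}

\begin{proof}
Let $\Gdot$ be the minimal free resolution of $N$. It has length five by the
Auslander-Buchsbaum formula. Frobenius commutes with $\varphi$, so
$$
F^n_R(\Gdot\otimes_AR)=F^n_A(\Gdot)\otimes_AR .
$$
This complex has homology of finite length, and $R$ has depth five. By the
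Acyclicity Lemma it is a free resolution of $F^n_R(M)$. The case $n=0$ shows that
$M$ has finite length and finite projective dimension. Lengths over $R$ and over
$A$ agree, so Proposition~\ref{propR} and Lemma~\ref{frobenius} give
$$
\ell(F^n_R(M))=16\cdot2^{5n}\ell(N)+2^{3n}\chi(N,A/P).
$$
Now insert the values from Proposition~\ref{propN}.
\end{proof}

\section{A module of length fourteen}
\label{module}

In this section $K$ is arbitrary. For an $A$-module $X$ of finite length, let
$H(X)=H^+(X)\oplus H^-(X)$ be the homology of $\delta$ on $X\otimes\Lambda$, and
let $r(X)$ be the rank over $K$ of
$\delta:X\otimes\Lambda^-\to X\otimes\Lambda^+$. We abbreviate $u\otimes w$ to
$uw$, and write $e_{ij}=e_ie_j$ and $e=e_1e_2e_3$.

Suppose that $H(X)=0$. Then $\tor_i^A(X,A/P)=0$ for $i\ge3$, by \eqref{tate}. The
Koszul complex on $y_1,y_2,y_3$ is a finite resolution of $K$ by free
$A/P$-modules, so $\tor_i^A(X,K)=0$ for large $i$, and $X$ has finite projective
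dimension. Counting dimensions in \eqref{tate} tensored with $X$, we also get
\begin{equation}
\label{chi}
\chi(X,A/P)=(1-3+4)\ell(X)-r(X)=2\ell(X)-r(X).
\end{equation}
It therefore suffices to find $N$ with $\ell(N)=14$, $H(N)=0$ and $r(N)=29$.

An exact sequence $0\to X'\to X\to X''\to0$ gives a long exact sequence in
homology, with a connecting map $\partial:H(X'')\to H(X')$ that reverses parity.
An odd cycle over $X''$ lifts to a cycle over $X$ exactly when $\partial$ kills
its class. Comparing the dimensions of the spaces of odd cycles, we find
\begin{equation}
\label{ranks}
r(X)=r(X')+r(X'')+\rank\bigl(\partial:H^-(X'')\to H^+(X')\bigr).
\end{equation}

\medskip\noindent\emph{The module.}
Start with the algebra
$$
L=K[x_1,x_2,x_3]\big/\bigl((x_1,x_2,x_3)\cdot(x_1^2,x_2^2,x_3^2)\bigr).
$$
It has a basis consisting of the eight squarefree monomials and the three
squares $s_i=x_i^2$. Its socle contains $s_1,s_2,s_3$ and $\omega=x_1x_2x_3$.
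Let $V$ be a vector space with basis $v_1,v_2,v_3$, and put $N=L\oplus V$. Let
the $x_i$ act on $L$ by multiplication, let the $y_i$ kill the maximal ideal of
$L$, and complete the action by the table
$$
\begin{array}{c|ccc|ccc}
    & x_1    & x_2    & x_3    & y_1 & y_2 & y_3 \\ \hline
1   & x_1    & x_2    & x_3    & 0   & s_2 & 0 \\
v_1 & x_2x_3 & 0      & 0      & s_1 & s_2 & 0 \\
v_2 & 0      & x_1x_3 & 0      & s_2 & s_3 & s_3 \\
v_3 & 0      & 0      & x_1x_2 & s_3 & 0   & s_1+\omega
\end{array}
$$
Every variable maps $N$ into the maximal ideal of $L$, and every $y_i$ maps $N$
into the socle of $L$. So a product of two of these operators vanishes as soon
as one factor is a $y_i$. Moreover $x_ix_jV=0$ for $i\ne j$. The six operators
are thus commuting and nilpotent, and $f$ acts as zero. This makes $N$ an
$A$-module of length $14$.

Let $S$ be the span of $s_1,s_2,s_3$. We compute $H(N)$ from the exact sequences
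$$
0\to S\to L\to C\to0,\qquad 0\to L\to N\to V\to0 .
$$
Here all variables act as zero on $S$ and on the quotient $V$, while the $y_i$
act as zero on $C=K[x_1,x_2,x_3]/(x_1^2,x_2^2,x_3^2)$. In particular
$H(S)=S\otimes\Lambda$, $H(V)=V\otimes\Lambda$ and $r(S)=r(V)=0$.

\medskip\noindent\emph{The first sequence.}
The complex $C\otimes\Lambda$ is the tensor product of the Koszul complexes of
the three rings $K[x_i]/(x_i^2)$. Hence $H(C)$ has the basis
$$
1,\qquad x_ie_i,\qquad x_ix_je_{ij}\ \ (i<j),\qquad \omega e .
$$
The map $C\otimes\Lambda^1\to C$ has cokernel $K$, and the map
$C\otimes\Lambda^3\to C\otimes\Lambda^2$ has kernel $K\omega e$, so
$r(C)=7+7=14$. In $L\otimes\Lambda$ we have
$$
\delta(1)=s_2e_2,\qquad \delta(x_ie_i)=s_i,\qquad
\delta(x_ix_je_{ij})=0,\qquad\delta(\omega e)=0 .
$$
These formulas describe the connecting map. They show that $r(L)=14+3=17$ by
\eqref{ranks}, and they give the following bases, of twelve elements each:
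$$
\begin{array}{lll}
H^+(L):&\quad s_ke_{ij}\ \ (i<j,\ \text{all }k),&\quad x_ix_je_{ij}\ \ (i<j);\\[2pt]
H^-(L):&\quad s_ie_j\ \ ((i,j)\ne(2,2)),&\quad s_1e,\ s_2e,\ s_3e,\ \omega e.
\end{array}
$$
For $\{i,j,k\}=\{1,2,3\}$ and a monomial $w\in\Lambda$ not involving $e_k$, we
also have
$$
\delta(x_ie_j)=x_ix_j,\qquad \delta(x_ie_{ij})=s_ie_j-x_ix_je_i,\qquad
\delta(x_ix_je_kw)=\omega w .
$$
So the following relations hold in $H(L)$, where $i\neq j$:
\begin{equation}
\label{relations}
s_2e_2=0,\qquad x_ix_j=0,\qquad x_ix_je_i=s_ie_j,\qquad
\omega w=0\ \text{ if }\deg w\le2 .
\end{equation}

\medskip\noindent\emph{The second sequence.}
Its connecting map $\partial:V\otimes\Lambda\to H(L)$ is given by
\begin{equation}
\label{connecting}
\partial(v_kw)=x_ix_j\,\iota_k(w)+\sum_{l=1}^3(y_lv_k)\,e_lw,
\qquad\{i,j,k\}=\{1,2,3\}.
\end{equation}
We claim that $\partial$ is bijective.

Consider first $V\otimes\Lambda^-$. We have $\partial(v_ke)=\pm x_ix_je_{ij}$,
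which accounts for three basis elements of $H^+(L)$. Let $Y_l:V\to S$ be the
action of $y_l$ with the term $\omega$ omitted. For $u_1,u_2,u_3\in V$, formulas
\eqref{relations} and \eqref{connecting} give
$$
\partial(u_1e_1+u_2e_2+u_3e_3)=\sum_{i<j}(Y_iu_j-Y_ju_i)\,e_{ij}
\ \in\ S\otimes\Lambda^2 .
$$
Identify $S$ with $V$ by $s_k=v_k$. Then $Y_1$ is the identity, and
$$
Y_2:\ v_1\mapsto v_2\mapsto v_3\mapsto0,\qquad
Y_3:\ v_2\mapsto v_3\mapsto v_1\mapsto0 .
$$
If the sum above is zero, then $u_2=Y_2u_1$, $u_3=Y_3u_1$ and
$(Y_2Y_3-Y_3Y_2)u_1=0$. This commutator sends $v_1,v_2,v_3$ to $-v_3,-v_1,v_2$,
so all the $u_i$ vanish. Thus $V\otimes\Lambda^1$ maps isomorphically onto
$S\otimes\Lambda^2$, and $V\otimes\Lambda^-$ maps isomorphically onto $H^+(L)$.

On $V\otimes\Lambda^+$, again for $\{i,j,k\}=\{1,2,3\}$, the same two formulas
read
$$
\partial(v_k)=\sum_l(y_lv_k)e_l,\qquad
\partial(v_ke_{ij})=(y_kv_k)e_ke_{ij},\qquad
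\partial(v_ke_{ki})=s_ie_j+(y_jv_k)e_je_{ki}.
$$
The table now yields the images of a basis:
$$
\begin{array}{lcl@{\qquad\qquad}lcl}
v_1e_{23}&\mapsto& s_1e            & v_1e_{13}&\mapsto& s_3e_2-s_2e\\
v_2e_{31}&\mapsto& s_3e            & v_3e_{32}&\mapsto& s_2e_1-s_3e\\
v_3e_{12}&\mapsto& \omega e+s_1e   & v_2      &\mapsto& s_3e_3+s_3e_2+s_2e_1\\
v_2e_{21}&\mapsto& s_1e_3-s_3e     & v_1      &\mapsto& s_1e_1\\
v_3      &\mapsto& s_3e_1+s_1e_3   & v_1e_{12}&\mapsto& s_2e_3\\
v_2e_{23}&\mapsto& s_2e+s_3e_1     & v_3e_{31}&\mapsto& s_1e_2 .
\end{array}
$$
Read down the left column and then down the right one. The first terms of the
images run through the basis of $H^-(L)$, and every other term has already
occurred as a first term. The matrix is therefore triangular with ones on the
diagonal, which proves the claim.

It follows that $H(N)=0$, and \eqref{ranks} gives $r(N)=17+12=29$. So $N$ has
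finite projective dimension, and $\chi(N,A/P)=28-29=-1$ by \eqref{chi}. This
proves Proposition~\ref{propN}. \qed

\begin{remark}
The nonzero multiplicity comes from the first connecting map, which has rank
three on odd classes and rank one on even classes. All other contributions to
the rank of $\delta$ are the same for the two parities. The reduction of the
$9\times9$ block to a commutator is the computation behind Strassen's equations
for tensors \cite{Strassen}.
\end{remark}

\section{A Gorenstein Veronese subring}
\label{ring}

We turn to Proposition~\ref{propR}, so $K$ has characteristic $2$. Since $A$ is
finite over $\varphi(A)$, the intermediate ring $R=A_0$ is a complete local
domain of dimension five with residue field $K$, and it is finite over
$\varphi(A)$. The hypersurface $A$ has an isolated singularity, so it is normal,
and hence so is its direct summand $R$.

Let $\mathbf z$ be the sequence $x_1^2,\ x_2^2,\ y_1,\ y_2,\ y_3-x_3^2$ in $R$.
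Then
$$
A/\mathbf zA=K[x_1,x_2,x_3]/(x_1^2,x_2^2,x_3^3).
$$
Thus $\mathbf z$ is a regular sequence on $A$, and therefore on the summand $R$.
The ring $R/\mathbf zR$ is the even part of $A/\mathbf zA$. Every nonzero even
monomial there divides $x_1x_2x_3^2$, with an even cofactor. So the socle of
$R/\mathbf zR$ is spanned by $x_1x_2x_3^2$, and $R$ is Gorenstein. (This is the
usual argument for Veronese subrings; compare \cite{GW}.)

For an $R$-module $X$ put $c(X)=\chi(\Gdot\otimes_AX)$, where $A$ acts on $X$
through $\varphi$. We find $c(A_0)$ by computing the sum and the difference of
$c(A_0)$ and $c(A_1)$.

Squaring the variables makes $Q/(f^2)$ a free $A$-module on the $64$ squarefree
monomials, of which $32$ are even. Since $f$ is odd, there is an exact sequence
$$
0\longrightarrow A_1\xrightarrow{\ f\ }\bigl(Q/(f^2)\bigr)_0
\longrightarrow A_0\longrightarrow0 ,
$$
and so
\begin{equation}
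\label{sum}
c(A_0)+c(A_1)=32\,\chi(\Gdot).
\end{equation}

Next let $D=A/(x_1,x_2)=K[[x_3,y_1,y_2,y_3]]/(x_3y_3)$. Its Koszul resolution
splits by parity into exact sequences of $R$-modules
$$
0\to A_0\to A_1^{\oplus2}\to A_0\to D_0\to0,\qquad
0\to A_1\to A_0^{\oplus2}\to A_1\to D_1\to0 .
$$
As $D_1=x_3K[[x_3^2,y_1,y_2]]$, we also have the exact sequence
$$
0\longrightarrow D_1\xrightarrow{\ x_3\ }D_0\longrightarrow
K[[y_1,y_2,y_3]]\longrightarrow0 .
$$
Through $\varphi$, the last term is a free $A/P$-module of rank $8$. Therefore
\begin{equation}
\label{difference}
4\bigl(c(A_0)-c(A_1)\bigr)=c(D_0)-c(D_1)=8\,\chi(\Gdot\otimes_AA/P).
\end{equation}
Equations \eqref{sum} and \eqref{difference} give
$c(A_0)=16\,\chi(\Gdot)+\chi(\Gdot\otimes_AA/P)$. This proves
Proposition~\ref{propR} and completes the proof of Theorem~\ref{main}. \qed

\section{The Todd class}
\label{todd}

As in \cite{MS}, the theorem can be read in terms of the local Chern characters
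$\ch_i$ and the Todd classes $\tau_i$ of \cite{Fulton}. The link is the following
form of the local Riemann-Roch formula; see \cite[Section 12.7]{RobBook}.

\begin{proposition}[Roberts]
Let $T$ be a complete local ring of dimension $d$ and characteristic $p$ with
perfect residue field. If $E_\bullet$ is a bounded free complex over $T$ with
homology of finite length, then
$$
\chi(F^n_T(E_\bullet))=\sum_{i=0}^dp^{ni}\,\ch_i(E_\bullet)(\tau_i(T))
\quad\text{for all }n\ge0 .
$$
\end{proposition}

Take $K$ perfect of characteristic $2$, and let $E_\bullet$ be a finite free
resolution of $M$ over $R$. Comparing coefficients with Theorem~\ref{main}, we
obtain
$$
\ch_5(E_\bullet)(\tau_5(R))=224,\qquad \ch_3(E_\bullet)(\tau_3(R))=-1 .
$$
Hence $\tau_3(R)$ is nonzero, and the resolution of $M$ detects it.

\section{Further consequences}
\label{further}

The limit can also be smaller than the length, by the symmetry argument of
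\cite{MS}. Let $P'=(x_1,x_2,y_3)A$. The exact sequence
$$
0\longrightarrow A/P'\xrightarrow{\ x_3\ }A/(x_1,x_2)\longrightarrow A/P
\longrightarrow0
$$
and the Koszul resolution of its middle term give
$\chi(N,A/P')+\chi(N,A/P)=(1-2+1)\ell(N)=0$. Let $N'$ be obtained from $N$ by
exchanging the actions of $x_3$ and $y_3$. Then $\chi(N',A/P)=1$. In
characteristic $2$, the proof of Theorem~\ref{main} shows that $M'=N'\otimes_AR$
has finite projective dimension and
$$
\ell(F^n_R(M'))=224\cdot2^{5n}+2^{3n}.
$$
So $\ell(M')=225$, and the inequality $\ell(F^n_R(M'))\ge2^{5n}\ell(M')$ fails
for every $n\ge1$.

The module $N$ exists over every field, and a change of ring removes the
restriction on the characteristic.

\begin{theorem}
Let $K$ have characteristic $p>0$, and fix a power $q>3$ of $p$. Put
$g=x_1^3y_1+x_2^3y_2+x_3^3y_3$, and grade $B=Q/(g)$ by the total degree in
$x_1,x_2,x_3$ modulo $q$. Then $B_0$ is a complete local Gorenstein normal domain
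of dimension five. It has a module $W$ of finite length and finite projective
dimension such that
$$
\ell(F^n_{B_0}(W))=378\,q^4\,p^{5n}+\tfrac14q^2(q-1)(q-3)\,p^{3n}
\quad\text{for all }n\ge0 .
$$
\end{theorem}

\begin{proof}
We follow Section~\ref{ring}. The substitution $x_i\mapsto x_i^{3q}$,
$y_i\mapsto y_i^q$ takes $f$ to $g^q$, and makes $B$ and $B_0$ finite
$A$-algebras. Since $\partial g/\partial y_i=x_i^3$, the hypersurface $B$ is
regular in codimension one. So $B$ and its summand $B_0$ are normal domains. The
quotient of $B$ by the elements $x_1^q,\ x_2^q,\ y_1,\ y_2,\ y_3-x_3^q$ of $B_0$
is $K[x_1,x_2,x_3]/(x_1^q,x_2^q,x_3^{q+3})$. Its socle monomial has degree $3q$,
a multiple of $q$, so $B_0$ is Gorenstein as before.

Let $\Gdot$ be a bounded free complex over $A$ with homology of finite length.
For $j\in\mathbb Z/q$ put $c_j=\chi(\Gdot\otimes_AB_j)$, and for a complex $q$th
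root of unity $\zeta$ put $\hat c(\zeta)=\sum_jc_j\zeta^j$. The free $A$-module
$Q/(g^q)$ has rank $27q^6$ and is filtered by $q$ copies of $B$, so
$\hat c(1)=27q^5\chi(\Gdot)$. In the exact sequence
$$
0\to K[[x_3,y_1,y_2,y_3]]/(x_3^3)\xrightarrow{\ y_3\ }B/(x_1,x_2)\to
K[[x_3,y_1,y_2]]\to0,
$$
the $q$ graded pieces of the last term are isomorphic $A$-modules. The first term
lives in degrees $0,1,2$, and each of these pieces is free of rank $q^3$ over
$A/P$. For $\zeta\neq1$, the Koszul resolution of the middle term therefore gives
$$
(1-\zeta)^2\,\hat c(\zeta)=(1+\zeta+\zeta^2)\,q^3\chi(\Gdot\otimes_AA/P).
$$
Now $qc_0=\sum_\zeta\hat c(\zeta)$. Using $1+\zeta+\zeta^2=(1-\zeta)^2+3\zeta$
and the classical identity $\sum_{\zeta\ne1}\zeta/(1-\zeta)^2=-(q^2-1)/12$, we
get
$$
c_0=27q^4\chi(\Gdot)-\tfrac14q^2(q-1)(q-3)\,\chi(\Gdot\otimes_AA/P).
$$
With this formula in place of Proposition~\ref{propR}, the proof of
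Theorem~\ref{main} applies to $W=N\otimes_AB_0$.
\end{proof}

\begin{remark}
Since $\chi(N,A/P)=-1$, the function $\chi(-,A/P)$ maps the Grothendieck group of
$A$-modules of finite length and finite projective dimension onto $\mathbb Z$.
One also recovers the invariants of the module over the quadric in \cite{MS}. The
module $A/(x_1,x_2,y_1,y_2,y_3-x_3^{26})$ has length $27$ and is resolved by a
Koszul complex. Its multiplicity with $A/P$ is zero, because $x_1$ kills $A/P$.
Its direct sum with two copies of $N$ therefore has length $55$ and multiplicity
$-2$.
\end{remark}

\end{document}
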